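\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{rk}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bM}{\mathbf M}
\newcommand{\bB}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\bi}{{\bar\imath}}
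\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\un}{\mathrm{un}}

\begin{document}
\title{Betti numbers of $\sigma$-quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the Poincar\'e polynomials of the smooth $\sigma$-quiver varieties of type ADE. They are given by the quotient of two explicit $q$-series.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \emph{$\sigma$-quiver variety} is the fixed locus in a Nakajima quiver variety of a symplectic involution $\sigma$, composed of a transposition, a diagram involution $a$ and the reflection functor of the longest element $w_0$. Li \cite{Li} introduced these varieties as a geometric setting for symmetric pairs. Their equivariant cohomology is used in \cite{Li,N3} to construct representations of twisted Yangians. For $a=-w_0$ they are moduli spaces of orthogonal or symplectic instantons on ALE spaces \cite{N2}.

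\smallskip

The Betti numbers of ordinary quiver varieties are given by Hausel's formula \cite{Ha}. To our knowledge, the corresponding problem for $\sigma$-quiver varieties has remained open. Nakajima \cite{N3} observed that their odd cohomology vanishes, by a theorem of Kaledin. In type A with $a=1$ they are partial Springer resolutions of Slodowy slices of classical groups \cite{Li}, so one can use Green functions \cite{Sh}; see also the recursion of \cite{Ki} for Springer fibers. Localization with respect to the framing torus leads back to ordinary quiver varieties when every orthogonal framing space has even dimension, but in general this torus may be trivial.

Hausel's argument does not apply directly. It deforms the moment map equation by a central parameter, which orthogonal and symplectic groups lack. Moreover, a $\sigma$-quiver variety has no evident description as an open part of a stack of modules, as is pointed out in \cite{N3}.

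\smallskip

In this paper we solve the problem for all ADE graphs, all diagram involutions and all framings. We attach a notion of self-dual module to each twisted involution $u$ of the Weyl group. For $u=1$ these modules are the zeros of an orthosymplectic moment map, and for $u=w_0$ they are the points of the $\sigma$-quiver variety. The count has two parts.
\begin{itemize}
\item In \S\ref{sec:one} we count self-dual modules over $\F_q$ for $u=1$. After a Fourier transform as in \cite{Ha}, we split an endomorphism into its invertible and nilpotent parts and sum over Jordan types. This technique goes back to \cite{FF}; for quivers see \cite{Ha} and \cite[\S4]{MN}.
\item In \S\ref{sec:wc} we move from $u=1$ to $u=w_0$. Some steps are mutations, which remove the contribution of a simple module as in \cite[\S5]{MN}. In each remaining step the generating series has a pole, and the next series is its normalized residue.
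\end{itemize}

\section*{Main result}

Let $\Gamma$ be an ADE graph with vertex set $I$, simple roots $\alpha_i$ and Weyl group $\cW$. Let $a\colon i\mapsto\bi$ be an involution of $\Gamma$, possibly trivial, and let $W=\bigoplus W_i\ne0$ be a framing of dimension vector $w$. The transposition, recalled in \S\ref{sec:alg}, pairs $W_i$ with $W_\bi$ and determines the following signs.
\begin{itemize}
\item Each fixed vertex $i$ has a sign $\eta_i$, such that the form on $W_i$ is $(-\eta_i)$-symmetric. Adjacent fixed vertices have opposite signs. We write $I^\pm$ for the set of fixed vertices of sign $\pm$.
\item If $a$ reverses an edge $\{i_0,\bi_0\}$, this edge has a sign $\kappa$. Otherwise we put $\kappa=0$.
\end{itemize}
Extend the Cartan form to $\Z^I\oplus\Z\alpha_\infty$ by $(\alpha_\infty,\alpha_\infty)=2$ and $(\alpha_\infty,\alpha_i)=-w_i$. Both $\cW$ and $a$ act on this lattice. Put $\tilde v=v+\alpha_\infty$ for $v\in\Z^I$, and
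\[
\tau(\nu)=\nu_\infty+\sum_{i\in I^+}\nu_i-\sum_{i\in I^-}\nu_i+\frac\kappa2(\nu_{i_0}+\nu_{\bi_0}).
\]
If $aw_0\tilde v=\tilde v$, then $\sigma$ acts on the quiver variety $\fM(v,w)$. We denote the fixed locus by $\fS(v,w)$ and put
\[
P_v(t)=\sum_j\dim H^{2j}(\fS(v,w),\Q)\,t^j .
\]

Let $\gamma=(\gamma_1\ge\gamma_2\ge\cdots)$ run over the eventually zero sequences of $a$-invariant vectors in $\Z_{\ge0}^I$. Put $|\gamma|=\sum_k\gamma_k$ and
\[
Q_w(\gamma)=\frac14\sum_k(\gamma_k,\gamma_k)+\frac12\sum_k(-1)^k\tau(\gamma_k)-\frac12\,w\cdot\gamma_1 .
\]
Write $(x;t)_m=\prod_{j=0}^{m-1}(1-xt^j)$. With $m=m_{i,k}=\gamma_{k,i}-\gamma_{k+1,i}$, define $f_{i,k}$ as follows:
\begin{itemize}
\item if $i\ne\bi$, then $f_{i,k}=1/(t;t)_m$;
\item if $i=\bi$ and $\eta_i=(-1)^k$, then $f_{i,k}=1/(t^2;t^2)_{m/2}$ for even $m$, and $0$ for odd $m$;
\item if $i=\bi$, $\eta_i\ne(-1)^k$ and $(\alpha_i,\gamma_k)$ is even, then $f_{i,k}=1/(t^2;t^2)_{\lfloor m/2\rfloor}$;
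\item if $i=\bi$, $\eta_i\ne(-1)^k$ and $(\alpha_i,\gamma_k)$ is odd, then $f_{i,k}=t^{m/2}/(t^2;t^2)_{m/2}$ for even $m$, and $0$ for odd $m$.
\end{itemize}
Let $f(\gamma)=\prod_k\prod_{i\in I/a}f_{i,k}$. Call a vector $\nu$ \emph{even} if $(\nu,\alpha_j)$ is even for all $j\in I^-$. We put
\[
N_w=\sum_{|\gamma|+\alpha_\infty\text{ even}}t^{Q_w(\gamma)}f(\gamma)\,z^{|\gamma|+\alpha_\infty},
\qquad
N_0=\sum_{|\gamma|\text{ even}}t^{Q_0(\gamma)}f(\gamma)\,z^{|\gamma|}.
\]
These are Laurent series in $t$ whose coefficients are polynomials in $z$ (Lemma \ref{lem:bound}). In \S\ref{sec:roots} we define an explicit element $\omega\in\cW$ and a linear map $\pi$, which is an orthogonal projection followed by $\omega$. Linear maps act on series through the exponents, so that $\pi(z^\nu)=z^{\pi\nu}$. Finally, put
\[
d(v)=\tfrac12\tau(\omega^{-1}\tilde v)-\tfrac14(\tilde v,\tilde v).
\]

\begin{thm}\label{thm:main}
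\begin{enumerate}
\item Every component of $\fS(v,w)$ has dimension $2d(v)$, the odd rational cohomology vanishes, and
\[
\sum_v t^{-d(v)}P_v(t)\,z^{\tilde v}=\frac{\pi(N_w)}{\pi(N_0)} .
\]
\item Let $g$ be a graded isometry of $W$, and put $\delta_j=\det(g|W_j)$ for $j\in I^-$. Define $N_w^\delta$ by inserting the factor $\prod_{j\in I^-}\delta_j^{\gamma_{1,j}}$ in the sum $N_w$. The same formula, with $N_w^\delta$ in place of $N_w$, gives the graded trace of $g$ on the cohomology.
\end{enumerate}
\end{thm}

The proof is completed in \S\ref{sec:betti}.

\section*{Corollaries}

Write $N(1)$ for the value of a series at $z=1$. The map $\pi$ disappears under this specialization.

\begin{cor}\label{cor:inst}
\begin{enumerate}
\item We have $\sum_vt^{-d(v)}P_v(t)=N_w(1)/N_0(1)$.
\item Let $a=-w_0$, which is the case of instantons, and let $v=C^{-1}w$, where $C$ is the Cartan matrix. Whenever $v$ is integral, $\fS(v,w)$ is nonempty of dimension $2d=\tau(v)+\frac12w\cdot v$, and
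\[
P_v(t)=t^{d}\,\frac{N_w(1)}{N_0(1)} .
\]
\end{enumerate}
\end{cor}

\begin{ex}
Take $\Gamma=D_4$, with central vertex $2$, and $a=1$.
\begin{itemize}
\item For $I^-=\{2\}$ and $w=(0,1,0,0)$ we have $d=1$, $N_w(1)=8t^{-1}+96+\cdots$ and $N_0(1)=8+64t+\cdots$. Thus $b_0=1$ and $b_2=4$, as expected: $\fS$ is the minimal resolution of the $D_4$ singularity.
\item For $I^-=\{1,3,4\}$ and $w=(1,0,1,1)$ we have $d=0$, $N_w(1)=12+O(t)$ and $N_0(1)=1+O(t)$. So $\sigma$ has $12$ fixed points on the sixfold $\fM(v,w)$.
\end{itemize}
\end{ex}

\begin{rk}
We use the standard stability condition. Li also allows other pairs consisting of $u\in\cW$ and a stability parameter $\xi$ with $au\xi=-\xi$. For regular $\xi$, conjugation by a reflection functor makes $\xi$ dominant, and this forces $u=w_0$. The singular varieties attached to affine graphs are not treated here.
\end{rk}

\section{Twisted involutions of the Weyl group}\label{sec:roots}

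An element $u\in\cW$ is a \emph{twisted involution} if $\theta=au$ satisfies $\theta^2=1$. If $u\ne w_0$, there is an $i\in I$ with $\theta\alpha_i>0$. As in \cite{RS}, we obtain a longer twisted involution $u'$ in one of two ways.
\begin{itemize}
\item \emph{Conjugation step}: if $\theta\alpha_i\neq\alpha_i$, put $u'=s_\bi us_i$. The length grows by $2$, and $\theta'=s_i\theta s_i$.
\item \emph{Cayley step}: if $\theta\alpha_i=\alpha_i$, put $u'=us_i=s_\bi u$. The length grows by $1$, and $\theta'=\theta s_i$.
\end{itemize}
We fix a chain of steps from $1$ to $w_0$ which \emph{begins with the Cayley steps at all vertices of $I^-$}. This is possible because these vertices are pairwise non-adjacent.

Let $p_i(\nu)=\nu-\frac12(\nu,\alpha_i)\alpha_i$. Starting from $\omega_1=\pi_1=1$, define
\[
(\omega_{u'},\pi_{u'})=
\begin{cases}
(s_i\omega_u,\ s_i\pi_u)&\text{in a conjugation step},\\
(\omega_u,\ p_i\pi_u)&\text{in a Cayley step}.
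\end{cases}
\]
Put $\omega=\omega_{w_0}$ and $\pi=\pi_{w_0}$. The \emph{root} of a Cayley step is $\beta=\omega_u^{-1}\alpha_i$.

\begin{lem}\label{lem:roots}
The roots of the Cayley steps are $a$-invariant and pairwise orthogonal, and $\tau(\beta)$ is odd for each of them.
\end{lem}

\begin{proof}
By induction $\omega_u^{-1}\theta\omega_u=as_{\beta_1}\cdots s_{\beta_r}$, where the $\beta_j$ are the earlier roots. This map negates each $\beta_j$ and fixes the new root $\beta$. Hence $\beta\perp\beta_j$ and $a\beta=\beta$.

If $\beta=\alpha_j$ with $j\in I^-$, then $\tau(\beta)=-1$. Otherwise $\beta$ is orthogonal to all these $\alpha_j$. In the sum $1=\sum_i\beta_i^2-\sum_{\text{edges}}\beta_i\beta_j$, the vertices and edges moved by $a$ cancel in pairs modulo $2$. An edge between fixed vertices has exactly one end in $I^-$. Therefore
\[
1\equiv\tau(\beta)+\sum_{j\in I^-}\beta_j(\alpha_j,\beta)=\tau(\beta)\pmod 2.\qedhere
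\]
\end{proof}

\section{Preprojective algebras with duality}

We work over a field $\Bbbk$ of characteristic different from $2$.

\subsection{Transposition}\label{sec:alg}
Following \cite{CB}, add to $\Gamma$ a vertex $\infty$ joined to $i$ by $w_i$ edges. To make the graph non-Dynkin, add one more vertex $\infty'$, joined to $\infty$ by two edges. Let $\Pi$ be the preprojective algebra of the new graph and let $\rho$ be its defining relation. Modules are finite-dimensional and vanish at $\infty'$. We write $e_i$ for the vertex idempotents and $S_i$ for the vertex simples.

The transposition of \cite{Li,N3}, composed with $a$, comes from an anti-automorphism $*$ of the path algebra which preserves the span of the arrows and satisfies
\begin{equation}\label{eq:star}
e_i^*=e_\bi,\qquad \rho^*=-\rho,\qquad y^{**}=\eta y\eta .
\end{equation}
Here $a$ fixes $\infty$ and $\infty'$, and $\eta=\sum\eta_ie_i$ with $\eta_i=\eta_\bi=\pm1$ and $\eta_\infty=1$. The last two conditions in \eqref{eq:star} say that the transposition is symplectic and involutive. We allow any $*$ satisfying \eqref{eq:star}. These conditions force opposite signs at adjacent fixed vertices and a $(-\eta_i)$-symmetric form on $W_i$ for $i=\bi$. The two arrows $h$ of a reversed edge satisfy $\eta h^*=\kappa h$ with a common sign $\kappa$.

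For a left module $M$, let $M^\flat$ be the right module given by $m\cdot y=y^*m$. The transpose of $M$ is the linear dual $(M^\flat)^\vee$.

\subsection{Reflection functors}
Let $J_i=\Pi(1-e_i)\Pi$ for $i\in I$. This ideal is idempotent, and $\Pi/J_i=\Bbbk$. We use the following standard results; see \cite{IR,BIRS}, and \cite[\S2]{SY} for the uncompleted algebra.

\begin{thm}\label{thm:tilt}
\begin{enumerate}
\item The complex of projective bimodules generated by the relations, arrows and vertices is a resolution of $\Pi$. The Yoneda product gives perfect pairings between $\Ext^j(M,N)$ and $\Ext^{2-j}(N,M)$, and the Euler form is $(\udim M,\udim N)$.
\item For a reduced word $u=s_{i_1}\cdots s_{i_l}$, the ideal $J_u=J_{i_1}\cdots J_{i_l}$ depends only on $u$. It has projective dimension at most $1$ on either side, and multiplication identifies it with $J_{i_1}\Lt\cdots\Lt J_{i_l}$. The functor $J_u\Lt-$ is an autoequivalence of the derived category of complexes with finite-dimensional total cohomology. It acts by $u$ on dimension vectors.
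\item The functor $F_i=J_i\Lt-$ restricts to an equivalence from modules without submodule $S_i$ to modules without quotient $S_i$. It replaces $M_i$ by the cokernel of the map $M_i\to\bigoplus_{i\to j}M_j$.
\end{enumerate}
\end{thm}

Modules supported on $I$ are nilpotent, since $\Gamma$ is Dynkin. So $\fM(v,w)$ parametrizes the modules of dimension $\tilde v$ having no submodule $S_i$ with $i\in I$. The reflection functor of $w_0$ in \cite{N1,Li} is the composite of the operations in (3) along a reduced word, each applied to a module without submodule $S_i$. Hence $J_{w_0}\Lt M$ is a module for $M\in\fM(v,w)$, and $\sigma(M)$ is its transpose.

\subsection{Self-dual modules}
Let $u$ be a twisted involution, so that $J_u^*=J_u$. Put
\[
\bB_u(X,Y)=X^\flat\Lt_\Pi J_u\Lt_\Pi Y,\qquad D_uX=(X^\flat\Lt_\Pi J_u)^\vee .
\]
Then $\Hom(Y,D_uX)=H^0\bB_u(X,Y)^\vee$. By \eqref{eq:star}, the rule
\[
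\iota(m\otimes x\otimes n)=n\otimes\eta x^*\otimes m,
\]
with Koszul signs, defines a \emph{flip} $\iota\colon\bB_u(X,Y)\to\bB_u(Y,X)$ with $\iota^2=1$.

The complex $D_uX$ is the transpose of $J_u\Lt X$. So $D_u$ is an anti-equivalence, acting by $\theta$ on dimension vectors. The flip makes it adjoint to itself, which identifies $D_u^2$ with the identity.

Let $\cA_u$ be the category of modules with $\Tor_1(J_u,M)=0$. By Theorem \ref{thm:tilt}(2), it is closed under submodules and extensions, and $D_u$ restricts to an exact duality on it. Moreover $S_i\in\cA_u$ if and only if $\theta\alpha_i>0$.

\begin{defn}
A \emph{$u$-form} on a module $M$ is an element $\Phi\in H^0\bB_u(M,M)^\vee$. It is \emph{symmetric} if $\Phi\iota=\Phi$. The pair $(M,\Phi)$ is \emph{$u$-self-dual} if $\Phi$ is symmetric and $\Phi\colon M\to D_uM$ is an isomorphism. In that case $M\in\cA_u$.

We call $(M,\Phi)$ \emph{unframed} if $M_\infty=0$, and \emph{framed} if $M_\infty=\Bbbk$ and $\Phi(1\otimes e_\infty\otimes1)=1$. Isomorphisms are isometries which are the identity on $M_\infty$.
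\end{defn}

\begin{lem}\label{lem:top}
The only unframed $w_0$-self-dual module is $0$. The framed ones of dimension $\tilde v$ have no nontrivial automorphisms, and their isomorphism classes are the $\Bbbk$-points of $\fS(v,w)$.
\end{lem}

\begin{proof}
No $S_i$ with $i\in I$ lies in $\cA_{w_0}$. So a self-dual module $M$ has no nonzero submodule supported on $I$, and a homomorphism into $M$ is determined by its component at $\infty$. This gives the first two claims, and shows that a framed $M$ is a fixed point of $\sigma=D_{w_0}$. Conversely, a fixed point has a unique isomorphism $\Phi\colon M\to D_{w_0}M$ normalized at $\infty$. It is symmetric, because $\Phi$ and $\Phi\iota$ agree at $\infty$.
\end{proof}

\subsection{The trace of the flip}
Let $\tr_u(X)$ be the supertrace of $\iota$ on $H^*\bB_u(X,X)$. The next proposition supplies all the signs we need. It is proved in the appendix.

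\begin{prop}\label{prop:trace}
Let $u$ belong to the chain.
\begin{enumerate}
\item The number $\tr_u(X)$ is a linear function of $\nu=\udim X$. If $\theta\nu=\nu$, it equals $2\tau(\omega_u^{-1}\nu)$.
\item In a conjugation step, $\bB_{u'}(X,Y)\cong\bB_u(F_iX,F_iY)$ compatibly with the flips.
\item In a Cayley step, $D_uS_i\cong S_i$. The flip acts on the two lines $H^0\bB_u(S_i,S_i)$ and $H^{-2}\bB_u(S_i,S_i)$ by the same sign $\varepsilon$. In particular $\tr_u(\alpha_i)=2\varepsilon$.
\end{enumerate}
\end{prop}

We put $d_u(\nu)=\frac14\bigl(\tr_u(\nu)-(\nu,\nu)\bigr)$. Thus $d_{w_0}(\tilde v)=d(v)$.

\section{Generating series}\label{sec:series}

Suppose that $*$ is defined over a finite field $\F_{q_0}$ of odd characteristic. Let $q$ be an even power of $q_0$, and put $\Bbbk=\F_q$ and $t=q^{-1}$. The quadratic character $\chi$ of $\F_q$ is then trivial on $\F_{q_0}^\times$. For Theorem \ref{thm:main}(2) we allow the symmetric form on $W_j$, $j\in I^-$, to be replaced by any nondegenerate symmetric form over $\F_q$. We put $\delta_j=\chi(\det W_j)$.

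\begin{defn}
For $u$ in the chain and $\bullet\in\{\fr,\un\}$, let
\[
A_u^\bullet=\sum_M\frac{q^{-d_u(\udim M)}}{|\Aut M|}\,z^{\udim M},\qquad R_u=\frac{A_u^\fr}{A_u^\un}.
\]
The sum is over isomorphism classes of framed, respectively unframed, $u$-self-dual modules. We require $(\udim M,\alpha_j)$ to be even for each $j\in I^-$ whose initial Cayley step has not yet been taken.
\end{defn}

By Lemma \ref{lem:top},
\begin{equation}\label{eq:top}
R_{w_0}=\sum_vq^{-d(v)}\,|\fS(v,w)(\F_q)|\,z^{\tilde v}.
\end{equation}
The \emph{mass} of a groupoid is the sum of $1/|\Aut|$ over its isomorphism classes.

For $\varepsilon=\pm1$, let $E$ run over the spaces with a nondegenerate $\varepsilon$-symmetric form. Write $G(E)$ for the isometry group and put $g(E)=q^{\dim G(E)}/|G(E)|$. The orders of the classical groups give
\begin{equation}\label{eq:g}
(t^2;t^2)_r\,g(E)=
\begin{cases}
1&E\text{ symplectic},\ \dim E=2r,\\
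\frac12&E\text{ orthogonal},\ \dim E=2r+1,\\
\frac12\bigl(1+\chi(\det E)t^r\bigr)&E\text{ orthogonal},\ \dim E=2r.
\end{cases}
\end{equation}
By Euler's identity, the series $\Theta_\varepsilon(y)=\sum_Eg(E)y^{\dim E}$ are
\begin{equation}\label{eq:theta}
\Theta_-(y)=\frac1{(y^2;t^2)_\infty},\qquad\Theta_+(y)=\frac{1+y}{(y^2;t^2)_\infty}.
\end{equation}

\section{The self-dual series: the case $u=1$}\label{sec:one}

In this section we prove the following.

\begin{prop}\label{prop:one}
We have $R_1=N_w^\delta/N_0$.
\end{prop}

Let $V$ be an $I$-graded space with a form which pairs $V_i$ perfectly with $V_\bi$ and satisfies $\langle n,m\rangle=\langle m,\eta n\rangle$. Let $G$ be its isometry group and $\fg$ the Lie algebra. Let $\bM$ be the space of representations of the double quiver, on $V\oplus\Bbbk$ in the framed case and on $V$ in the unframed case, in which $y^*$ is adjoint to $y$. The standard symplectic form $\Omega$ is nondegenerate on $\bM$, and $\bM$ is the orthogonal sum of
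\begin{itemize}
\item $V_i\otimes V_j$ for each edge between fixed vertices, and $W_i\otimes V_i$ for each fixed vertex;
\item $T^*\Hom(V_i,V_j)$ for each exchanged pair of edges, and $T^*\Hom(W_i,V_i)$ for each exchanged pair of vertices;
\item the cotangent bundle of the space of $\kappa$-symmetric forms on $V_{i_0}$, if an edge is reversed.
\end{itemize}
In the unframed case the terms with $W$ are omitted. The $1$-self-dual modules on $V$ are the zeros of the moment map $\mu\colon\bM\to\fg$. The list shows that $d_1=\frac12\dim\bM-\dim G$.

Choose an additive character $\psi$ with $\sum_x\psi(x^2)=\sqrt q$. For $X\in\fg$, the quadratic form $\tr(X\mu(m))$ is $\pm\frac12\Omega(Xm,m)$. Its radical is the kernel $\bM^X$ of $X$. Let $\Delta_X$ be the determinant of its nondegenerate part. Orthogonality of characters and diagonalization of the form give
\begin{equation}\label{eq:fourier}
q^{-d_1}\frac{|\mu^{-1}(0)|}{|G|}
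=\frac{q^{-\frac12\dim\bM}}{|G|}\sum_{X,m}\psi\bigl(\tr X\mu(m)\bigr)
=\frac1{|G|}\sum_{X\in\fg}\chi(\Delta_X)\,q^{\frac12\dim\bM^X}.
\end{equation}
Thus $A_1^\bullet$ is a weighted count of pairs $(V,X)$. Let $\mathrm{Nil}^\bullet$ be the part of it with $X$ nilpotent. Let $\mathrm{Inv}$ be the part of $A_1^\un$ with $X$ invertible.

\subsection{Removing the invertible part}

\begin{lem}\label{lem:fitting}
We have $A_1^\bullet=\mathrm{Inv}\cdot\mathrm{Nil}^\bullet$.
\end{lem}

\begin{proof}
The Fitting decomposition $V=V^{\mathrm{nil}}\oplus V^{\mathrm{inv}}$ of $X$ is orthogonal. At fixed vertices $V^{\mathrm{inv}}$ has even dimension, so it does not affect the evenness condition.

The space $\bM$ is the orthogonal $X$-stable sum of the space for $V^{\mathrm{nil}}$, the unframed space for $V^{\mathrm{inv}}$, and a mixed term
\[
\bM'\cong\bigoplus_{j\in I}\Hom(U_j,V_j^{\mathrm{inv}}),\qquad U_j=W_j\oplus\bigoplus_{i\sim j}V_i^{\mathrm{nil}} .
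\]
The operator $X$ is invertible on $\bM'$, so this term contributes to \eqref{eq:fourier} only the sign
\[
\chi\bigl(\det X|\bM'\bigr)=\prod_j\chi\bigl(\det X|V_j^{\mathrm{inv}}\bigr)^{\dim U_j}.
\]
The factors of two exchanged vertices are equal. For $j\in I^+$, the number $\dim U_j$ is even because $W_j$ and the fixed neighbours are symplectic, while the other neighbours come in pairs. For $j\in I^-$ it is even by the evenness condition. So the sign is $1$, and the count factors.
\end{proof}

\subsection{Summing over Jordan types}

\begin{lem}\label{lem:nil}
We have $\mathrm{Nil}^\fr=N_w^\delta$ and $\mathrm{Nil}^\un=N_0$. Only integral powers of $t$ occur in these series.
\end{lem}

\begin{proof}
We treat the framed case; the other is obtained by putting $W=0$. Let $\gamma_{k,i}$ be the number of Jordan blocks of size at least $k$ in $V_i$. Let $Z_k$ be a Jordan block of size $k$, with an invariant $(-1)^{k-1}$-symmetric form defined over the prime field.

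We use the classification of nilpotent elements in classical Lie algebras \cite[IV, \S2]{SS}. At a fixed vertex, $V_i=\bigoplus_kE_{i,k}\otimes Z_k$, where $E_{i,k}$ has dimension $m_{i,k}$ and a nondegenerate $\eta_i(-1)^{k-1}$-symmetric form. The pair $(V,X)$ is determined by $\gamma$ and these forms, and
\[
\frac{q^{\dim\fg^X}}{|\Aut(V,X)|}=\prod_k\Bigl(\ \prod_{\{i\ne\bi\}}\frac1{(t;t)_{m_{i,k}}}\prod_{i=\bi}g(E_{i,k})\Bigr).
\]
The invariants in $Z_k\otimes Z_l$ have dimension $\min(k,l)$. For $k=l$, the exchange of factors has trace $1$ on them if $k$ is odd, and $0$ if $k$ is even. The vector $o=\sum_k(-1)^{k-1}\gamma_k$ counts the odd blocks, and we obtain
\begin{align*}
2\dim\fg^X&=\sum_{i,k}\gamma_{k,i}^2-\sum_{i=\bi}\eta_io_i,\\
\dim\bM^X&=\sum_{\text{edges}}\sum_k\gamma_{k,i}\gamma_{k,j}+w\cdot\gamma_1+\kappa o_{i_0}.
\end{align*}
Hence $\dim\fg^X-\frac12\dim\bM^X=Q_w(\gamma)$.

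Next we compute $\chi(\Delta_X)$. The cotangent summands of $\bM$ are hyperbolic and contribute $1$. For adjacent $i\in I^+$ and $j\in I^-$, the summand $V_i\otimes V_j$ splits into the pieces
\[
E_{i,k}\otimes E_{j,l}\otimes(Z_k\otimes Z_l).
\]
The last factor carries a form defined over $\F_{q_0}$, of rank $kl-\min(k,l)$. A symplectic space has even dimension and square determinant. So a piece contributes $1$ unless both multiplicity spaces are orthogonal, that is, unless $k$ is odd and $l$ is even. In that case it contributes
\[
\bigl(\delta_{i,k}^{\,m_{j,l}}\,\delta_{j,l}^{\,m_{i,k}}\bigr)^{\min(k,l)},\qquad \delta_{i,k}:=\chi(\det E_{i,k}),
\]
and the exponent $\min(k,l)$ is odd exactly when $k<l$. A framing space behaves as a further multiplicity space for blocks of size $1$.

We collect the exponents modulo $2$.
\begin{itemize}
\item The exponent of $\delta_j$ is the number of even blocks in $V_j$, which is congruent to $\gamma_{1,j}$.
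\item The exponent of $\delta_{i,k}$ is the number of even blocks of size $>k$ at the fixed neighbours of $i$.
\item The exponent of $\delta_{j,l}$ is $w_j$ plus the number of odd blocks of size $<l$ at the fixed neighbours of $j$. By the evenness condition, this is congruent to the number of odd blocks of size $>l$ there.
\end{itemize}
Blocks of the other parity have even multiplicity, and non-fixed neighbours come in pairs. So the last two exponents are congruent to $(\alpha_i,\gamma_k)$ and $(\alpha_j,\gamma_l)$. The sums over the forms $E_{i,k}$ are now independent, and by \eqref{eq:g} they give the factors $f_{i,k}$.

If $Q_w(\gamma)\notin\Z$, the quadratic form has odd rank. Multiplying $X$ by a non-square then changes the sign of $\chi(\Delta_X)$, so the total contribution of $\gamma$ is zero.
\end{proof}

Proposition \ref{prop:one} follows from the two lemmas.

\subsection{Bounds on the powers of $t$}
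We now regard $t$ as an indeterminate.

\begin{lem}\label{lem:bound}
The series $N_w^\delta$ and $N_0$ lie in $\Z[z](\!(t)\!)$. The coefficients of the power series $N_w^\delta/N_0$ in $z$ have $t$-adic valuations bounded below.
\end{lem}

\begin{proof}
The Cartan form is positive definite and $0\le o\le\gamma_1$. So $Q_w(\gamma)$ and $Q_0(\gamma)$ tend to infinity with $|\gamma|$, which proves the first claim.

For the second, it suffices to show that each $z$-coefficient of $N_0$ is regular at $t=0$, since the constant term is $1$. These coefficients are rational functions of $t$. By Lemma \ref{lem:fitting}, it is enough that each coefficient of $A_1^\un$ and of $\mathrm{Inv}$ stays bounded as $q\to\infty$.

The module variety of the preprojective algebra of $\Gamma$ is the union of the conormal bundles to the finitely many orbits of representations of a Dynkin quiver. Hence the unframed $\mu^{-1}(0)$ is isotropic in $\bM$ and has dimension at most $\frac12\dim\bM$. This bounds the left side of \eqref{eq:fourier}.

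Now let $X$ be invertible, with $s$ distinct pairs $\pm c$ of eigenvalues. Let $\gamma^c$ be the Jordan type of $X$ at $c$, which need not be $a$-invariant. An element of $\fg^X$ or $\bM^X$ is freely determined by its restrictions to one generalized eigenspace from each pair. Therefore
\[
\dim\fg^X-\tfrac12\dim\bM^X=\tfrac12\sum_{\pm c}\sum_k(\gamma_k^c,\gamma_k^c)\ge s.
\]
The elements with the same Jordan types as $X$ form a set of dimension $\dim G-\dim\fg^X+s$. So each of the finitely many types makes a bounded contribution to \eqref{eq:fourier}.
\end{proof}

\section{The self-dual series: from $u$ to $u'$}\label{sec:wc}

Fix a step $u\to u'$ at a vertex $i$. We write $S=S_i$, $\alpha=\alpha_i$, $F=F_i$, $D=D_u$ and $\cA=\cA_u$. Unless stated otherwise, self-dual means $u$-self-dual. Note that $S\in\cA$ and $\Ext^1(S,S)=0$.

\subsection{Reduction and completion}
Let $N$ be self-dual and put $K=J_iN$. Then $N/K$ is a sum of copies of $S$, and $\Hom(K,S)=0$. Let $K^\perp=D(N/K)\subset N$, which is the kernel of $N\to DK$. Put
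\[
U=K\cap K^\perp,\qquad V=K/U .
\]
The module $V$ embeds in $DK$, so it lies in $\cA$. The form descends to a symmetric injection $V\to DV$. This is an isomorphism as soon as $\udim V$ is fixed by $\theta$, which will hold in both cases below. We call $V$ the \emph{reduction} of $N$.

Conversely, let $V$ be self-dual, let $Q\in\cA$ and $U=DQ$, and let $0\to U\to K\to V\to0$ be an extension with class $e$. Give $K$ the form pulled back from $V$. A \emph{completion} of $K$ is a self-dual module $N$ with an isometric embedding $K\to N$ such that the induced sequence $0\to K\to N\to Q\to0$ is exact.

\begin{lem}\label{lem:complete}
A completion exists if and only if the Yoneda product $e\cdot De\in\Ext^2(Q,U)$ vanishes. In that case the mass of the completions depends only on $Q$. If moreover $\Ext^1(Q,U)=0$, this mass is the reciprocal of the number of antisymmetric $u$-forms on $Q$.
\end{lem}

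Closely related statements appear in \cite{Be,Yo,Bu}. We include a proof in the appendix.

\subsection{Conjugation steps}

\begin{prop}\label{prop:conj}
There is a power series $\Xi$ with constant term $1$ such that $A_u^\bullet=\Xi\cdot s_i(A_{u'}^\bullet)$ for both values of $\bullet$.
\end{prop}

\begin{proof}
A $u'$-self-dual module has no submodule $S$, since $S\notin\cA_{u'}$. By Proposition \ref{prop:trace}(2) and Theorem \ref{thm:tilt}(3), the functor $F$ identifies such modules with the self-dual modules $V$ satisfying $\Hom(V,S)=0$. Also $d_{u'}=d_u\circ s_i$. So $s_i(A_{u'}^\bullet)$ is the part of $A_u^\bullet$ formed by these $V$.

Let $T=DS$. A surjection $T\to S$ would have its kernel in $\cA$ and would dualize to an injection $T\to S$. This is impossible because $\theta\alpha\ne\alpha$. Hence $\Hom(T,S)=0$, and so $\Ext^2(S,T)=0$.

For any self-dual $N$ it follows that $K^\perp\cong T^r$ lies in $K$. The reduction $V$ has dimension $\nu=\udim N-r(\alpha+\theta\alpha)$. Thus it is self-dual, and $\Hom(V,S)=0$.

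Fix such a $V$ and fix $r$. We have $\Ext^2(V,T)^\vee=\Hom(T,V)\cong\Hom(V,S)=0$. So the extensions $K$ of $V$ by a module isomorphic to $T^r$ have mass
\[
\frac{|\Ext^1(V,T^r)|}{|\Hom(V,T^r)|\,|\GL_r(\F_q)|}=\frac{q^{-r(\nu,\alpha)}}{|\GL_r(\F_q)|}.
\]
Each such $K$ has no quotient $S$, so each of its completions $N$ satisfies $J_iN=K$. By Lemma \ref{lem:complete}, completions exist and their mass depends only on $r$. Finally, $d_u(\udim N)-d_u(\nu)$ equals $-r(\nu,\alpha)$ plus a function of $r$. The dependence on $\nu$ cancels, and summing over $r$ gives $\Xi$.
\end{proof}

\subsection{Cayley steps}
Now $DS\cong S$. By Proposition \ref{prop:trace}(3), the symmetric $u$-forms on $E\otimes S$ are the $\varepsilon$-symmetric bilinear forms on $E$.

Call a self-dual module $V$ \emph{reduced} if $\Hom(V,S)=0$, or equivalently $\Hom(S,V)=0$. Since $\theta\alpha=\alpha$, the reduction of any self-dual module is self-dual and reduced. For reduced $V$ put
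\[
Y=\Ext^1(S,V),\qquad\dim Y=-(\udim V,\alpha).
\]

\begin{lem}
The form $b(x,x')=Dx\cdot x'\in\Ext^2(S,DS)\cong\Bbbk$ on $Y$ is nondegenerate and $(-\varepsilon)$-symmetric.
\end{lem}

\begin{proof}
Nondegeneracy follows from Theorem \ref{thm:tilt}(1). View $x,x'$ as morphisms $S[-1]\to V$. Then $b(x,x')$ is the functional $\Phi\circ\bB_u(x,x')$ on $H^0\bB_u(S[-1],S[-1])$. By Proposition \ref{prop:trace}(3) and the Koszul sign, the flip acts on this line by $-\varepsilon$. Since $\Phi\iota=\Phi$, the claim follows.
\end{proof}

For a subspace $L\subset Y$, let
\[
0\to V\to M_L\to L\otimes S\to0
\]
be the tautological extension, and put $K_L=DM_L$. The $M_L$ are exactly the extensions of a sum of copies of $S$ by $V$ which have no submodule $S$. Dually, the $K_L$ are the extensions of $V$ by a sum of copies of $S$ which have no quotient $S$. Neither has a nontrivial automorphism inducing the identity on $V$.

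\begin{lem}\label{lem:lag}
The assignment $(V,L)\mapsto M_L$ is an equivalence from the groupoid of reduced modules with a subspace $L=L^\perp$ of $Y$ to the groupoid of $u'$-self-dual modules.
\end{lem}

\begin{proof}
\emph{Step 1: for every $L$ we have $FM_L\cong K_{L^\perp}$ over $V$.}
The module $FM_L$ has no quotient $S$. The multiplication map $FM_L\to M_L$ has image $V$. Its kernel $\Tor_1(\Pi/J_i,M_L)$ is a sum of $\dim\Ext^1(M_L,S)$ copies of $S$. So $FM_L\cong K_{L'}$, where $\dim L'=\dim\Ext^1(M_L,S)$.

The long exact sequence identifies $\Ext^1(M_L,DS)$ with the subspace $D(L^\perp)$ of $\Ext^1(V,DS)$. Every extension of $M_L$ by $S$ splits over $FM_L$, because $J_i\otimes S=0$. The classes in $\Ext^1(V,DS)$ which split over $K_{L'}$ form $D(L')$. Hence $L^\perp\subset L'$, and the dimensions agree.

Since $J_{u'}=J_\bi\Lt J_u$, we have $D_{u'}=DF$. Therefore
\begin{equation}\label{eq:perp}
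D_{u'}M_L\cong M_{L^\perp},
\end{equation}
compatibly with the inclusions of $DV\cong V$.

\emph{Step 2.} Let $M$ be $u'$-self-dual. It has no submodule $S$, so $K=FM$ is a module, and $M\cong DK$ shows that $K,M\in\cA$. The composite $K\to M\cong DK$ is the pullback of the form of $M$ along the multiplication $J_\bi\otimes J_u\otimes J_i\to J_{u'}$. This pullback commutes with flips. So the composite is symmetric, and it descends to a symmetric injection $V\to DV$, where $V=J_iM$ is the image of $K$.

The vector $\udim M$ is fixed by $\theta'$, so it is orthogonal to $\alpha$ and fixed by $\theta$. Thus $V$ is self-dual and reduced, and $M=M_L$ for a unique $L$. By \eqref{eq:perp}, $L=L^\perp$.

\emph{Step 3.} Conversely, if $L=L^\perp$, then \eqref{eq:perp} gives an isomorphism $\Phi\colon M_L\to D_{u'}M_L$ extending the form of $V$. Since $\Hom(S,M_L)=0$, a $u'$-form on $M_L$ is determined by its pullback to $FM_L$. Hence $\Phi$ is unique and symmetric. For the same reason, an isometry of $V$ preserving $L$ extends uniquely to an isometry of $M_L$.
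\end{proof}

Let $\mathcal C_i$ be the cone of vectors $\nu$ with $\nu\ge0$ and $s_i\nu\ge0$. It has finitely many lattice points on each line parallel to $\alpha$. So $p_i$, like $s_i$, is a ring homomorphism on power series supported in $\mathcal C_i$.

\begin{prop}\label{prop:cayley}
The series $A_u^\bullet/\Theta_\varepsilon(z^\alpha)$ is supported in $\mathcal C_i$, and its image under $p_i$ is $A_{u'}^\bullet$.
\end{prop}

\begin{proof}
We first check that $(\nu,\alpha)$ is even on the support of $A_u^\bullet$. For the initial steps this is part of the definition. For a later step with root $\beta$, Lemma \ref{lem:lag} and the proof of Proposition \ref{prop:conj} show by induction that $\nu=\pi_u\nu_1$, with $\nu_1$ in the support of $A_1^\bullet$. By Lemma \ref{lem:roots}, $(\nu,\alpha)=(\nu_1,\beta)$. This is even, because $\nu_1$ and $\beta$ are $a$-invariant and $(\nu_1,\alpha_j)$ is even at each fixed vertex $j$. The parity conditions at the remaining vertices of $I^-$, if any, are unchanged by adding multiples of $\alpha$.

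Fix a reduced $V$ with $\udim V=\nu$ and $\dim Y=2n$. We count the modules $N$ with reduction $V$. We have $K=K_L$ for a unique $L$, say of dimension $k$. The module $K^\perp$ is a sum of copies of $S$, and the radical of its form is $U\cong S^k$. Choose a complement $E\otimes S$ of $U$ in $K^\perp$. There are $q^{ke}$ choices, where $e=\dim E$. Then $N$ is the orthogonal sum of $E\otimes S$ and a completion of $K$. Conversely, every such sum has $J_iN=K$.

The obstruction in Lemma \ref{lem:complete} is $b|_L$. So $L$ must be isotropic, and the modules $N$ with given $V$, $L$ and $E$ have mass
\[
q^{-ke-k(k-\varepsilon)/2}/|G(E)| .
\]
Their dimension vector is $\nu+c\alpha$ with $c=2k+e$. By Proposition \ref{prop:trace}(3),
\begin{equation}\label{eq:dshift}
d_u(\nu+c\alpha)=d_u(\nu)+cn-\tfrac12c(c-\varepsilon).
\end{equation}
Let $\ell_k$ be the number of isotropic $k$-subspaces of $Y$, and put $y=z^\alpha$. The total contribution of $V$ to $A_u^\bullet$ is $q^{-d_u(\nu)}z^\nu/|\Aut V|$ times
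\[
\sum_{k=0}^n\ell_k\,q^{k(3k-\varepsilon)/2-2kn}\,y^{2k}\,\Theta_\varepsilon(t^{n-k}y).
\]
By \eqref{eq:theta}, $\Theta_\varepsilon(t^jy)/\Theta_\varepsilon(y)$ is a polynomial of degree $2j$, and it vanishes at $y=1$ when $j>0$. So the sum, divided by $\Theta_\varepsilon(y)$, is a polynomial of degree at most $2n$. As $s_i\nu=\nu+2n\alpha$, this proves the claim about the support.

The value of this polynomial at $y=1$ is $\ell_nq^{-n(n+\varepsilon)/2}$. On the other hand, for Lagrangian $L$ we have $\udim M_L=\nu+n\alpha=p_i\nu$. By Proposition \ref{prop:trace}(1) and \eqref{eq:dshift},
\begin{equation}\label{eq:dlag}
d_{u'}(\udim M_L)=d_u(\nu)+\tfrac12n(n+\varepsilon).
\end{equation}
Summing over $V$ and using Lemma \ref{lem:lag}, we obtain $A_{u'}^\bullet$.
\end{proof}

Dividing the framed identities by the unframed ones gives the following.

\begin{cor}\label{cor:step}
The series $R_u$ is supported in $\mathcal C_i$. We have $R_{u'}=s_i(R_u)$ in a conjugation step and $R_{u'}=p_i(R_u)$ in a Cayley step.
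\end{cor}

\section{Betti numbers}\label{sec:betti}

\subsection{The dimension}
Let $(M,\Phi)$ be a point of $\fS(v,w)$, and write $\bB=\bB_{w_0}(M,M)$. The tangent space of $\fM(v,w)$ at $M$ is $\Ext^1(M,M)$, of dimension $2-(\tilde v,\tilde v)$. The map $\zeta\mapsto\Phi\circ(1\otimes\zeta)$ identifies it with $(H^{-1}\bB)^\vee$.

The vector $\zeta$ is fixed by $\sigma$ exactly when $\Phi$ extends to the corresponding first-order deformation. This deformation perturbs the differential of $\bB$ by $\zeta\otimes1+1\otimes\zeta$. So the condition is
\[
\Phi\circ(\zeta\otimes1+1\otimes\zeta)=0\quad\text{on }H^{-1}\bB .
\]
Thus the tangent space of $\fS(v,w)$ is the $(-1)$-eigenspace of the flip. The flip acts by $1$ on the line $H^0\bB$, and by some sign $\varepsilon'$ on the line $H^{-2}\bB$. Hence this eigenspace has dimension
\[
\tfrac12\bigl(2-(\tilde v,\tilde v)+\tr_{w_0}(\tilde v)-1-\varepsilon'\bigr)=2d(v)+\tfrac12(1-\varepsilon').
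\]
The number $d_u(\udim M)$ is an integer for every $u$-self-dual module. Indeed, this is clear for $u=1$, and it is preserved along the chain by the proof of Proposition \ref{prop:conj} and by \eqref{eq:dlag}; the equivalences used there hold over $\C$ as well. Since $\sigma$ is symplectic \cite{Li}, the dimension is even. So it equals $2d(v)$.

\subsection{Specialization}
By Proposition \ref{prop:one} and Corollary \ref{cor:step}, the coefficients of every $R_u$ are the values at $t=q^{-1}$ of fixed rational functions. Corollary \ref{cor:step} holds for these functions, since it holds for infinitely many $q$. By Lemma \ref{lem:bound}, their $t$-adic valuations are bounded below.

We may therefore view $R_u$ as a Laurent series in $t$ whose coefficients are formal sums of monomials in $z$. Such a series can be multiplied by $\pi_u(N_0)$, whose $t$-coefficients are finite sums. We claim that
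\begin{equation}\label{eq:final}
\pi_u(N_w^\delta)=\pi_u(N_0)\,R_u .
\end{equation}
For $u=1$ this is Proposition \ref{prop:one}. In a conjugation step we apply $s_i$. In a Cayley step, each $t$-coefficient on the right is a finite linear combination of translates of series supported in $\mathcal C_i$. So $p_i$ is defined on it and respects the product. This proves \eqref{eq:final} by induction. Note that $\pi(N_0)\ne0$, because $N_0$ has nonnegative coefficients.

\subsection{Purity}
We use the following result \cite[Appendix A]{CBV}. Let $Z$ be a smooth quasi-projective variety over $\F_q$. Suppose it has a $\mathbb G_m$-action with projective fixed locus, such that all limits at $0$ exist. Then its compactly supported cohomology is pure. If in addition $|Z(\F_{q^r})|$ is a polynomial in $q^r$, then the odd cohomology vanishes, and all eigenvalues of Frobenius on $H_c^{2j}$ equal $q^j$.

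\begin{proof}[Proof of Theorem \ref{thm:main}]
Scaling the arrows gives such an action on $\fM(v,w)$. It commutes with $\sigma$, since $*$ and $J_{w_0}$ are graded. So it restricts to the smooth closed subvariety $\fS(v,w)$.

Spread the data out over a finitely generated subring of $\C$, and reduce at a general closed point, with residue field $\F_{q_0}$. This preserves the Betti numbers. By \eqref{eq:top}, the number $|\fS(v,w)(\F_q)|$ is a rational function of $q$ as $q$ runs over the even powers of $q_0$. It takes integer values, so it is a polynomial. The quoted result and Poincar\'e duality in dimension $2d(v)$ show that the odd cohomology vanishes and
\[
q^{-d(v)}|\fS(v,w)(\F_q)|=t^{-d(v)}P_v(t).
\]
Now \eqref{eq:final} for $u=w_0$ gives (1).

For (2), the action of $g$ on cohomology depends only on its connected component. So we may take $g$ to be a reflection on each $W_j$ with $\delta_j=-1$, and the identity elsewhere. Include $g$ in the spreading out. Twisting the $\F_q$-structure by $g$ multiplies $\det W_j$ by a non-square exactly when $\delta_j=-1$. The twisted variety is thus the one considered in \S\ref{sec:series}. By the trace formula it has $\sum_j\tr(g|H_c^{2j})\,q^j$ points, and \eqref{eq:final} gives (2).
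\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inst}]
Part (1) follows by putting $z=1$. If $a=-w_0$, the equation $aw_0\tilde v=\tilde v$ says that $\tilde v$ is orthogonal to all $\alpha_i$, that is, $Cv=w$. Then $\omega$ fixes $\tilde v$ and $(\tilde v,\tilde v)=2-w\cdot v$. This gives the two formulas in (2).

Suppose $v$ is integral. Let $\gamma_1$ be obtained from $v$ by replacing the entries at $I^-$ by $0$, and let $\gamma_2=0$. Then $\gamma_1+\alpha_\infty$ is even and $f(\gamma)\ne0$. All coefficients of $N_w$ are nonnegative, so $N_w(1)\ne0$. Hence $\fS(v,w)$ is nonempty.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
For $u=1$ we compute $\bB_1$ with the bimodule resolution. Its differentials are
\[
1\otimes h\otimes1\mapsto h\otimes1-1\otimes h,\qquad
1\otimes\rho\otimes1\mapsto\sum c\,(h\otimes h'\otimes1+1\otimes h\otimes h'),
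\]
where $\rho=\sum c\,hh'$. The involution $x\mapsto\eta x^*$ of $\Pi$ lifts to the three terms as
\begin{gather*}
y\otimes y'\mapsto\eta y'^*\otimes y^*,\qquad
y\otimes h\otimes y'\mapsto-\eta y'^*\otimes h^*\otimes y^*,\\
y\otimes\rho\otimes y'\mapsto\eta y'^*\otimes\rho\otimes y^* .
\end{gather*}
The last sign uses $\rho^*=-\rho$. Summands exchanged by the flip do not contribute to the trace. The vertex term and the relation term each contribute $\nu_\infty+\sum_{i=\bi\in I}\eta_i\nu_i$. In the arrow term only a reversed edge contributes, and it gives $\kappa(\nu_{i_0}+\nu_{\bi_0})$ to the supertrace. So $\tr_1=2\tau$. We continue by induction along the chain.

In a conjugation step $J_{u'}=J_\bi\Lt J_u\Lt J_i$, and the isomorphism in (2) is
\[
(y\otimes m)\otimes x\otimes(y'\otimes n)\longmapsto m\otimes\eta y^*\eta\,xy'\otimes n .
\]
It commutes with the flips by \eqref{eq:star}. Hence $\tr_{u'}=\tr_u\circ s_i$, which gives (1) for $u'$.

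In a Cayley step, $D_uS_i$ is a module of dimension $\alpha_i$, so it is $S_i$. Thus $H^*\bB_u(S_i,S_i)$ is dual to $\Ext^*(S_i,S_i)$. It consists of two lines, in degrees $0$ and $-2$. The sum of the two signs of the flip is $\tr_u(\alpha_i)=2\tau(\beta)$, which is nonzero by Lemma \ref{lem:roots}. So the signs agree, proving (3).

The bimodule $J_u/J_{u'}$ is the line $H^0\bB_u(S_i,S_i)$. So the cone of $\bB_{u'}(X,X)\to\bB_u(X,X)$ is the tensor square of $(\Pi/J_i)\Lt X$, and the flip acts on it as $\varepsilon$ times the exchange of factors. The supertrace of the exchange is the Euler characteristic $(\alpha_i,\nu)$. Hence
\[
\tr_{u'}(\nu)=\tr_u(\nu)-\varepsilon(\alpha_i,\nu).
\]
A vector fixed by $\theta'$ is orthogonal to $\alpha_i$ and fixed by $\theta$. This gives (1) for $u'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:complete}]
Let $\phi\colon K\to DK$ be the form of $K$. It has kernel $U$ and cokernel $Q$. Consider the groupoid $\mathcal G$ of factorizations
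\[
K\xrightarrow{\ j\ }N\xrightarrow{\ p\ }DK
\]
of $\phi$, with $j$ injective and $p$ surjective with kernel $j(U)$. These are the blended extensions of \cite[IX, 9.3.8]{Gr}. By that result, $\mathcal G$ is nonempty if and only if $e\cdot De=0$. In that case its isomorphism classes form a torsor under $\Ext^1(Q,U)$, and every automorphism group is $\Hom(Q,U)$.

The duality acts on $\mathcal G$ by $(N,j,p)\mapsto(DN,Dp,Dj)$. A completion is the same as an object of $\mathcal G$ with a symmetric isomorphism to its dual.

An extension $Z$ of $Q$ by $U$ acts on the torsor by sending $N$ to the middle cohomology of $U\to N\oplus Z\to Q$. This construction is self-dual. So the duality is an affine involution of the torsor, and its linear part depends only on $Q$. Since $q$ is odd, there is a fixed point, and the number of fixed points depends only on $Q$.

Let $N$ represent a fixed point. The isomorphisms $N\to DN$ in $\mathcal G$ form an affine space under $\Hom(Q,DQ)$, which is stable under the flip. So the symmetric ones form a nonempty affine space under the symmetric forms on $Q$. The automorphism attached to $h\in\Hom(Q,DQ)$ translates this space by $h+h\iota$. The action is therefore transitive, and the stabilizer is the group of antisymmetric forms on $Q$. The mass of the completions is the number of fixed points divided by the order of this group.
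\end{proof}

\end{document}
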